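# Labeled disks and the invariance of rational Symplectic Field Theory over $\mathbb Z_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ekholm's theorem that the rational SFT spectral sequence of an exact Lagrangian cobordism is independent of the almost complex structure and invariant under exact deformations. We count disks whose boundary is labeled by the two structures to be compared, and interpolate over the interior by harmonic measure. These disks are generically transversely cut out, so no abstract perturbations are needed. They define a filtered complex which projects onto each of the two given complexes with acyclic kernel. As an application, we reprove Legendrian isotopy invariance.

## 1. Introduction

Let $X$ be a manifold with symplectic form $\omega=d\beta$, and let $L\subset X$ be a Lagrangian submanifold with $\beta|L=d\varphi$. The pair $(X,L)$ is an *exact cobordism* if, outside a compact part $(\bar X,\bar L)$, it consists of ends $(Y^\pm\times\mathbb R_\pm,\Lambda^\pm\times\mathbb R_\pm)$ on which $\beta=e^t\lambda^\pm$ and $\varphi$ equals a constant $\varphi^\pm$. Here $\lambda^\pm$ is a contact form on $Y^\pm$, with contact planes $\xi$ and Reeb field $R$, and $\Lambda^\pm$ is Legendrian. (The condition on $\varphi$ is implicit in [E1, Lemma B.3] and explicit in [CDGG].) An $\omega$-compatible almost complex structure $J$ is *adjusted* if, for large $|t|$, it is translation invariant and $J\partial_t=R$.

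The ends are *good* if the formal dimension is at least $2$ for every class of planes in $X$ with positive puncture at a Reeb orbit of $Y^+$, and for every class of planes in $Y^-\times\mathbb R$. A contact form is good if its symplectization has good ends. One-jet spaces are allowed as ends, see Remark A.4.

Symplectic Field Theory [EGH] counts punctured holomorphic curves in such manifolds. For curves with boundary and several positive punctures, the counts are disturbed by boundary bubbling. Ekholm [E1] avoided this by subdividing the components of $L$ into $k$ *pieces* and counting only *admissible* disks. The result is a complex $(\mathbf V(X,L),d^f)$ over $\mathbb Z_2$, filtered by the number of positive punctures. Its quotient $\mathbf V_{[\alpha]}$ by the disks of $(+)$-action greater than $\alpha$ has a spectral sequence $\{E^{p,q}_{r;[\alpha]}(X,L)\}_{r=1}^k$. The definitions, including the genericity they require, are recalled below. We give new proofs of both main results of [E1].

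**Theorem 1.1.** *Let $(X,L)$ be an exact cobordism with good ends, subdivided into pieces, and let $\alpha>0$. Up to isomorphism, $\{E^{p,q}_{r;[\alpha]}(X,L)\}$ is the same for all generic adjusted almost complex structures, and it is unchanged by compactly supported exact deformations of $(X,L)$. The isomorphisms commute with truncation in $\alpha$.*

The structures in Theorem 1.1 need not agree in the ends. For a Legendrian submanifold $\Lambda\subset Y$ subdivided into pieces, put
$$E^{p,q}_r(Y,\Lambda)=\varprojlim_\alpha E^{p,q}_{r;[\alpha]}(Y\times\mathbb R,\Lambda\times\mathbb R).$$

**Theorem 1.2.** *The limit $\{E^{p,q}_r(Y,\Lambda)\}$ is the same for all good contact forms and is unchanged by contact isotopies of $(Y,\Lambda)$. When there are finitely many Reeb chords, the isomorphisms are isomorphisms of spectral sequences.*

Both theorems are proved in Section 5. The proof in [E1] follows a path of almost complex structures. At isolated instants a disk of formal dimension $-1$ appears. Several copies of it can then occur in one broken curve, and transversality fails. This is repaired by a polyfold perturbation, built by induction on action, which creates new such disks [E1, B.4–B.6]. Their algebraic effect is determined by long cancellation arguments [E1, Section 4]. Later treatments of the case of one positive puncture use the same perturbation scheme [EHK, EN, EO]. For circle-fibered contact manifolds a different scheme appears in [BCSW].

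We use no parameterized moduli spaces. To compare $J_0$ with $J_1$, we label the boundary of a disk by $0$ and $1$, allowing the label to jump once on each piece. The almost complex structure is $J_0$ or $J_1$ along the boundary, according to the label, and is extended inward by harmonic measure. Since the label jumps, a disk that breaks off is either holomorphic for $J_0$ or $J_1$, or carries both labels and has a domain-dependent equation. In each case it is transversely cut out. The labelings of a given formal disk are the cells of a cube, and Theorem 1.1 follows because a cube is contractible.

The complex, the exclusion of bubbling by admissibility and good ends, and the deduction of Theorem 1.2 from invertible cobordisms are due to Ekholm [E1, E2]. Placing two choices of perturbation data in one theory is Seidel's method for Fukaya categories [Se, Section 10a]. Expressing a homotopy through a model of the interval is standard in [FOOO]. Our transversality argument for strips is that of [FHS]. We have not found the combination of jump points and harmonic measure in the literature. We take as known the Fredholm, compactness, and transverse gluing theory of holomorphic curves. Subsection A.2 states what we use and explains why it applies to our equation.

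The plan is as follows. Section 2 introduces labeled disks, and Section 3 the differential. Section 4 studies the projections to the unlabeled complexes and the maps induced by joining cobordisms. Section 5 contains the proofs of the theorems, and Appendix A the analysis. Subsections 4.2 and A.5 are needed only for Theorem 1.2.

## 2. The vector space of labeled disks

In this section we set up the combinatorics. Subsection 2.1 defines labeled disks, Subsection 2.2 glues them, and Subsection 2.3 introduces the vector space they span. Everything applies to symplectizations as well.

### 2.1. Admissible disks and labels

A *formal disk* is a homotopy class of maps of the disk to $\bar X$ whose boundary lies on $\bar L$, except along finitely many intervals called *punctures*. A positive puncture traverses a Reeb chord of $\Lambda^+$, and a negative puncture traverses a chord of $\Lambda^-$ backwards. The degree $|g|$ of a formal disk $g$ is the formal dimension of its moduli space. We write $\mathcal A^\pm(g)$ for the total action $\int\lambda^\pm$ of its positive, respectively negative, chords, and put $\mathcal A=\mathcal A^+-\mathcal A^-$. We call $\mathcal A^+$ the *$(+)$-action*.

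A chord is *pure* if its endpoints lie on the same piece, and *mixed* otherwise. Call a puncture a *corner* if it is positive or mixed. The corners cut the boundary into *sides*. Each side lies on one piece and may contain pure negative punctures.

A formal disk is *admissible* if it has a positive puncture and distinct sides lie on distinct pieces. Equivalently, as in [E1, Definition 2.1], it has a positive puncture, and no arc with both ends on one piece separates two corners. An admissible disk has at most $k$ corners, has no cyclic symmetry, and has no two positive punctures at the same chord.

**Definition 2.1.** A *labeled disk* is an admissible formal disk together with:

- finitely many *jump points* on the boundary, distinct from the punctures and taken up to isotopy;
- a label $0$ or $1$ on each boundary arc between consecutive punctures or jump points.

The label must change at each jump point, and must be non-decreasing along each oriented side. The degree of a labeled disk is the degree of its formal disk plus the number of jump points.

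Thus the label changes at most once on each side, either at a jump point or across a pure negative puncture.

### 2.2. Gluing

A *tree* is a finite collection of disks, called *factors*, glued along a tree graph. Each factor has a positive puncture. Each edge joins a positive puncture of one factor to a negative puncture of another at the same chord. If the factors carry labels, these must match at both ends of the chord. Degree and $\mathcal A$ are additive over the factors.

**Lemma 2.2.** *Let $u$ be a factor of a tree which glues to $w$. Then $w$ has at least as many positive punctures as $u$. If $w$ is admissible, so is $u$. If $w$ is a labeled disk, so is $u$.*

*Proof.* For a puncture $p$ of $u$, let $B_p$ be the part of $w$ attached at $p$, or $p$ itself if nothing is attached. If $p$ is positive, we keep moving upward through positive punctures until we reach a positive puncture of $w$ in $B_p$. This proves the first claim. If $p$ is mixed, the boundary of $B_p$ passes from one piece to another, so $B_p$ contains a mixed puncture of $w$. Hence $B_p$ contains a corner of $w$ whenever $p$ is a corner of $u$.

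Suppose that $w$ is admissible and that $p$ is pure and negative. The chord at $p$ is an arc with both ends on one piece, and it separates $B_p$ from a corner of $w$. So $B_p$ contains no corner. It follows that distinct sides of $u$ lie in distinct sides of $w$, with their order preserved. This gives the other two claims. ∎

The lemma also applies to subtrees, regarded as single factors.

### 2.3. The vector space

Let $\mathbf V$ consist of the formal $\mathbb Z_2$-sums of admissible disks with finitely many terms below any given $(+)$-action. Define $\widetilde{\mathbf V}$ in the same way with labeled disks. In both spaces, $F^p$ denotes the sums of disks with at least $p$ positive punctures, and the subscript $[\alpha]$ denotes the quotient by disks with $\mathcal A^+>\alpha$. For $\sigma\in\{0,1\}$ define
$$\pi_\sigma\colon\widetilde{\mathbf V}\to\mathbf V$$
by sending a disk with constant label $\sigma$ to its formal disk, and all other labeled disks to $0$.

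In sums over trees, each tree contributes its glued disk, weighted by the product of the coefficients of its factors. Trees which do not glue to a labeled disk (to an admissible disk, in the unlabeled case) are discarded. By Lemma 2.2, it makes no difference whether we discard them at the end or at intermediate stages.

## 3. Hamiltonian, potential, and differential

In this section we turn $\widetilde{\mathbf V}$ into a complex. Subsection 3.1 describes the moduli spaces, Subsection 3.2 counts them, and Subsection 3.3 defines the differential.

We make the genericity assumptions under which the complex of [E1] is defined.

- Reeb chords and orbits are non-degenerate. In a symplectization, the Reeb chord strips are the only admissible holomorphic disks of zero $d\lambda$-energy, even if interior punctures are allowed. This condition does not involve $J$. It holds if the chords are disjoint from each other and from the closed orbits.
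- $J$ is *regular*. This means that all admissible $J$-holomorphic disks in $X$ and in $Y^\pm\times\mathbb R$, with negative interior punctures allowed, are transversely cut out. Regularity is generic, by perturbation near a positive puncture as in [EES, DR].

### 3.1. Holomorphic labeled disks

Let $\Delta$ be the simplex of probability vectors $\mu=(\mu_{j,\sigma})$, where $1\le j\le k$ and $\sigma\in\{0,1\}$. Let $\Delta_\sigma$ be the face of vectors supported on the indices $(j,\sigma)$, $1\le j\le k$. A *family from $J_0$ to $J_1$* is a smooth family $(J_\mu)_{\mu\in\Delta}$ of adjusted structures, all translation invariant for $|t|\ge T$, with $J_\mu=J_\sigma$ on $\Delta_\sigma$. Families exist because the space of adjusted structures is contractible. A family induces families on $Y^\pm\times\mathbb R$.

Let $D$ be the unit disk with the punctures, jump points, and labels of a labeled disk $g$. The part of $\partial D$ which lies on the $j$-th piece and has label $\sigma$ is empty or an arc, up to finitely many points. Let $\mu_{j,\sigma}(z)$ be its harmonic measure seen from $z$. This defines a conformally invariant map $\mu\colon D\to\Delta$. Let $\mathcal M(g)$ be the space of finite energy solutions of
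$$du+J_{\mu(z)}(u)\circ du\circ i=0 \tag{3.1}$$
which represent $g$ and are continuous at the jump points, modulo reparameterization. The positions of the punctures and jump points are allowed to vary. If $g$ has constant label $\sigma$, this is the usual space of $J_\sigma$-holomorphic disks.

Stokes' theorem gives $\mathcal A(g)=\int u^*d\lambda\ge0$ in a symplectization. In $X$ it gives
$$e^T\mathcal A^+(g)-e^{-T}\mathcal A^-(g)=e^T\!\int_{t\ge T}u^*d\lambda^++\int_{|t|\le T}u^*\omega+e^{-T}\!\int_{t\le -T}u^*d\lambda^-\ \ge 0, \tag{3.2}$$
where the middle region includes $\bar X$.

A family is *regular* if all labeled solutions in $X$ and in $Y^\pm\times\mathbb R$, with negative interior punctures allowed, are transversely cut out. A *jump strip* is a labeled Reeb chord strip with exactly one jump point.

A *star* is a tree consisting of a *center*, which is a disk in $Y^\pm\times\mathbb R$, and *leaves*, which are disks in $X$. There is one leaf at each negative puncture of the center if the center is in $Y^+\times\mathbb R$, and one at each positive puncture if it is in $Y^-\times\mathbb R$. The leaves may have further punctures of either sign.

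**Proposition 3.1.** *Any two regular structures are connected by a regular family. For a regular family, $\mathcal M(g)$ is a manifold of dimension $|g|$, and the following hold.*

*(a) Below any given $(+)$-action there are finitely many holomorphic disks of degree $0$ in $X$, and finitely many of degree $1$ in $Y^\pm\times\mathbb R$ up to translation. Among the latter, each jump strip occurs once, and all other disks have $\mathcal A>0$.*

*(b) If $|g|=2$ in $Y^\pm\times\mathbb R$, then $\mathcal M(g)/\mathbb R$ compactifies to a $1$-manifold. Its boundary points are the trees of two holomorphic disks of degree $1$ which glue to $g$.*

*(c) If $|g|=1$ in $X$, then $\mathcal M(g)$ compactifies to a $1$-manifold. Its boundary points are the holomorphic stars which glue to $g$, with center of degree $1$ and leaves of degree $0$.*

*In (b) and (c), disks in symplectizations are taken up to translation.*

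The proposition is proved in Appendix A.

### 3.2. The Hamiltonian and potential vectors

Fix a regular family and, counting modulo $2$, put
$$h^\pm=\sum_{|g|=1}\#(\mathcal M(g)/\mathbb R)\,g,\qquad f=\sum_{|g|=0}\#\mathcal M(g)\,g .$$
The first sum runs over labeled disks in $Y^\pm\times\mathbb R$, and the second over labeled disks in $X$. For $v\in\widetilde{\mathbf V}$, let $h(v)$ be the sum of all stars with center from $h^+$ or $h^-$ and leaves from $v$. Proposition 3.1(c) gives
$$h(f)=0. \tag{3.3}$$

We record how actions behave in a star $w$ with center $x$ and leaves $v_i$:
$$\mathcal A^+(w)=\sum\mathcal A^+(v_i)+\begin{cases}\mathcal A(x)& x\text{ from }h^+,\\ 0& x\text{ from }h^-.\end{cases} \tag{3.4}$$
So a bound on $\mathcal A^+(w)$ leaves finitely many choices of leaves. It also bounds $\mathcal A^+(x)$, because each positive puncture of $x$ belongs to $w$ or is attached to a leaf. Hence $h(v)\in\widetilde{\mathbf V}$.

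Write $g\prec g'$ if $\mathcal A^+(g)<\mathcal A^+(g')$, or if $\mathcal A^+(g)=\mathcal A^+(g')$ and $\mathcal A^-(g)>\mathcal A^-(g')$. Then
$$\mathcal A(x)>0\ \Longrightarrow\ v_i\prec w\quad\text{for every leaf }v_i. \tag{3.5}$$
This follows from (3.4) unless $x$ is from $h^-$ and has a single leaf. In that case $\mathcal A^-(w)=\mathcal A^-(v_1)-\mathcal A(x)$.

### 3.3. The differential

Let $Dh(v)w$ be the coefficient of $\epsilon$ in $h(v+\epsilon w)$. It is the sum of the stars with one leaf from $w$ and the others from $v$.

**Lemma 3.2.** *If $v$ has degree $0$ and $h(v)=0$, then $d^v=Dh(v)$ is a differential of degree $1$. It preserves the filtration and does not decrease $(+)$-action.*

*Proof.* We first show that $Dh(u)h(u)=0$ for every $u$ with coefficients in $\mathbb Z_2[\epsilon]$. A term is a star with center $x$, one of whose leaves is itself a star with center $y$. There are two cases.

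If $x$ is attached to a leaf of the inner star, the tree consists of two stars with a common leaf. Exchanging the roles of $x$ and $y$ gives a term with the same disk and the same weight. It is a different term, since admissible disks have no symmetries. So these terms cancel in pairs.

If $x$ is attached to $y$, the tree is a star whose center is the disk glued from $x$ and $y$. These terms cancel by Proposition 3.1(b).

Now take $u=v+\epsilon w$. The coefficient of $\epsilon$ in $Dh(u)h(u)$ is $d^vd^vw$. The remaining claims follow from additivity of degree, Lemma 2.2, and (3.4). ∎

The same definitions without labels, for the structure $J_\sigma$, give an operator $h_\sigma$ and a vector $f_\sigma$. The differential $d^{f_\sigma}=Dh_\sigma(f_\sigma)$ on $\mathbf V$ is that of [E1, Subsection 3.5]. A glued disk has constant label $\sigma$ exactly when all its factors do. Therefore
$$\pi_\sigma f=f_\sigma,\qquad \pi_\sigma\circ h=h_\sigma\circ\pi_\sigma . \tag{3.6}$$

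**Remark 3.3.** Suppose that $k=1$, $\Lambda^-=\emptyset$, and the family is constant in the end, and forget homotopy classes. Then $f$ consists of the two augmentations $\varepsilon_0,\varepsilon_1$ and a count $K$ of disks with one jump point. Equation (3.3) says that $\varepsilon_0(a)+\varepsilon_1(a)$ is the sum of
$$\varepsilon_0(b_1)\cdots\varepsilon_0(b_{j-1})\,K(b_j)\,\varepsilon_1(b_{j+1})\cdots\varepsilon_1(b_m)$$
over all $j$ and all words $b_1\cdots b_m$ in the contact homology differential of $a$. This is the usual homotopy formula. Each term has a single $K$ because the label changes only once.

## 4. Projections and chain maps

In Subsection 4.1 we show that $\pi_0$ and $\pi_1$ induce isomorphisms. In Subsection 4.2 we treat joined cobordisms.

### 4.1. The projections

**Lemma 4.1.** *Let $v\in\widetilde{\mathbf V}$ have degree $0$ and satisfy $h(v)=0$. Then*
$$\pi_\sigma\colon(\widetilde{\mathbf V}_{[\alpha]},d^v)\to(\mathbf V_{[\alpha]},d^{\pi_\sigma v})$$
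*induces an isomorphism of spectral sequences. The same holds on subcomplexes specified by a condition on the underlying formal disk.*

*Proof.* By (3.6), $\pi_\sigma$ is a filtered chain map, and it is onto on each $F^p/F^{p+1}$. Let $C$ be its kernel there. It suffices to prove that $C$ is acyclic, since an isomorphism on $E_1$ induces one on all later pages.

Write $d^v=\delta+d'$, where $\delta$ comes from the stars whose center is a jump strip. Such a star has one leaf and does not change the underlying formal disk. By (3.5), $d'$ strictly increases $\prec$.

Fix a formal disk $g$, and a side of $g$ which is cut into $m$ arcs by pure negative punctures. The side has the following labelings.

- For $0\le j\le m$, there is a labeling $p_j$ without jump point, in which exactly the first $j$ arcs have label $0$.
- For $1\le j\le m$, there is a labeling $q_j$ with a jump point on the $j$-th arc.

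These are the vertices and edges of a subdivided interval, with $q_j$ joining $p_{j-1}$ to $p_j$.

Attaching a jump strip inserts a jump point at one end of an arc. Labels must remain non-decreasing, so this is possible only on a side without jump point. In $p_j$ it is possible precisely at the end of the $j$-th arc and at the beginning of the $(j+1)$-th arc. On this side, therefore,
$$\delta p_j=q_j+q_{j+1},\qquad \delta q_j=0,\qquad\text{where } q_0=q_{m+1}=0 .$$

Thus the labelings of $g$, with differential $\delta$, form the cellular cochain complex of a product of intervals, one for each side. The map $\pi_\sigma$ is restriction to a vertex of this cube, and its kernel is $\delta$-acyclic. Choosing a contraction for each $g$, we get a map $\eta\colon C\to C$ which preserves underlying formal disks and satisfies $\delta\eta+\eta\delta=1$. Then
$$d^v\eta+\eta d^v=1+Q,\qquad Q=d'\eta+\eta d' .$$

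The map $Q$ sends each generator to a finite sum of generators which are larger for $\prec$. There is no infinite increasing chain with $\mathcal A^+\le\alpha$, because sums of chord actions take finitely many values below any bound. So $Q$ is locally nilpotent. The chain map $1+Q$ is then both bijective and null-homotopic, and $C$ is acyclic. The argument is unchanged if only some formal disks are used. ∎

### 4.2. Joining cobordisms

Suppose that the positive end of $X'$ is the negative end of $X''$, and that the families agree there. For $u\in\widetilde{\mathbf V}(X')$ and $v\in\widetilde{\mathbf V}(X'')$, let $uv$ be the sum of all trees with factors from $u$ and $v$ in which every puncture at the common end is glued. Without labels this is the gluing pairing of [E1].

A bound on the $(+)$-action of such a tree leaves finitely many choices for the upper factors, and hence for the lower ones. So $uv$ is well defined. The product commutes with $\pi_\sigma$. It is associative, since both triple products are the sum of all three-level trees. Let $D_1(u,v)$ and $D_2(u,v)$ be its linearizations in the two variables.

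**Lemma 4.2.** *Suppose that $u$ and $v$ have degree $0$ and $h(u)=0=h(v)$. Then $h(uv)=0$, and*
$$\Phi_u=D_2(u,v)\colon(\widetilde{\mathbf V}(X''),d^v)\to(\widetilde{\mathbf V},d^{uv}),\qquad \Psi_v=D_1(u,v)\colon(\widetilde{\mathbf V}(X'),d^u)\to(\widetilde{\mathbf V},d^{uv})$$
*are filtered chain maps. They satisfy $\Phi_{u'}\Phi_u=\Phi_{u'u}$ and $\Psi_{v'}\Psi_v=\Psi_{vv'}$. The same holds without labels.*

*Proof.* For all $u$ and $v$,
$$h(uv)=D_1(u,v)h(u)+D_2(u,v)h(v).$$
Indeed, each term on the right is a tree with one center. If the center lies in an outer end, the tree is a term of $h(uv)$, and every term of $h(uv)$ arises once in this way. If the center lies in the common end, the tree occurs once in each summand and cancels.

Linearizing this identity in $v$ or in $u$ gives the chain map equations. The filtration is preserved by Lemma 2.2. The composition laws follow by linearizing associativity. ∎

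## 5. Proofs

*Proof of Theorem 1.1.* Let $J_0$ and $J_1$ be regular. Connect them by a regular family, and let $f$ be its potential vector. By (3.3), (3.6), and Lemma 4.1, both maps in
$$(\mathbf V_{[\alpha]},d^{f_0})\xleftarrow{\ \pi_0\ }(\widetilde{\mathbf V}_{[\alpha]},d^{f})\xrightarrow{\ \pi_1\ }(\mathbf V_{[\alpha]},d^{f_1})$$
induce isomorphisms of spectral sequences. They commute with truncation.

Next let $(X,\beta_\rho,L_\rho)$, $0\le\rho\le1$, be a family of exact cobordisms which is constant outside a compact set. The flow of the vector field $V_\rho$ with $\iota_{V_\rho}d\beta_\rho=-\dot\beta_\rho$ pulls $\beta_\rho$ back to $\beta_0$ plus the differential of a compactly supported function. So we may assume that $\beta_\rho=\beta_0$.

The exact isotopy $L_\rho$ is then generated by functions on $L_\rho$ which are constant far out in the positive end and in the negative end. Extend them to Hamiltonians on $X$ with the same property. Altogether we obtain a symplectomorphism $\psi$ from the initial to the final cobordism which is the identity for large $|t|$. It identifies the complex of $J$ with that of $\psi^*J$, preserving degree, filtration, and action. The first part of the proof now applies. ∎

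*Proof of Theorem 1.2.* By Gray stability and isotopy extension, it suffices to compare two good forms $\lambda_0,\lambda_1$ on a fixed $(Y,\xi,\Lambda)$. Multiplying a form by a constant only reindexes the inverse system. So we may assume that, for some $\kappa>1$,
$$\lambda_0<\lambda_1<\lambda_2=\kappa\lambda_0<\lambda_3=\kappa\lambda_1 .$$

The region of the symplectization between the graphs of $\lambda_i$ and $\lambda_j$, with the cylinder over $\Lambda$, is the compact part of a cobordism $X_{ij}$ with good ends. We use only structures which are translation invariant outside this region. Then (3.2) holds with $T=0$, so all holomorphic disks have $\mathcal A\ge0$.

Choose the structures on the four symplectizations generically, so that regular structures with these ends are dense on each $X_{ij}$. Let $a,b,c$ be unlabeled potential vectors of $X_{01},X_{12},X_{23}$, for regular structures that are translation invariant also near the graphs. Let $e_i$ be the potential vector of the symplectization of $\lambda_i$. It is the sum of the Reeb chord strips, and is a unit for the product.

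Write $\mathbf V(v)$ for the complex with differential $d^v$, and $\mathbf E(v)$ for the inverse limit of its pages $E_{r;[\alpha]}$. The maps $\Phi$ and $\Psi$ do not decrease $\mathcal A^+$. For $\Phi$ this is clear, and for $\Psi$ it holds because the upper factors have $\mathcal A\ge0$. We thus have maps
$$\mathbf E(e_3)\xrightarrow{\Phi_c}\mathbf E(c)\xrightarrow{\Phi_b}\mathbf E(bc)\xrightarrow{\Phi_a}\mathbf E(abc),$$
$$\mathbf E(e_0)\xrightarrow{\Psi_a}\mathbf E(a)\xrightarrow{\Psi_b}\mathbf E(ab)\xrightarrow{\Psi_c}\mathbf E(abc).$$

We show below that the composition of any two consecutive arrows is an isomorphism. Then the middle arrow of each row is injective and surjective, so all six arrows are isomorphisms. Hence $\mathbf E(e_0)\cong\mathbf E(e_3)$. All the maps come from filtered chain maps, and the inverse systems stabilize when there are finitely many chords. This will prove the theorem.

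Each composition has the form $\Theta_p$, where $\Theta$ is $\Phi$ or $\Psi$, and $p$ is $ab$ or $bc$. Its source is $\mathbf V(v)$, with $v$ the potential vector of a regular structure. The vector $p$ belongs to a cobordism $X_{i,i+2}$ between a form and $\kappa$ times that form.

Let $\mathbf V_{\alpha,N}\subset\mathbf V_{[\alpha]}$ be spanned by the disks with $\mathcal A\ge-N$. Since $\mathcal A$ is additive, the differentials and $\Theta_p$ preserve these subspaces. On them, the differentials and $\Theta_p$ involve only the terms of $p$ with $\mathcal A^+\le\alpha+N$. Put $N'=\kappa(\alpha+N)$. We claim:

$(*)$ *The natural maps $E_r(\mathbf V_{\kappa\alpha,N})\to E_r(\mathbf V_{\alpha,N'})$ induce zero on the kernel and on the cokernel of $\Theta_p$.*

Consider first a model. Give $X_{i,i+2}$ a structure $J_0$ with $J_0\partial_t=\chi(t)R$, $\chi>0$, whose restriction to $\xi$ is constant in $t$ and is the given one at the end where $v$ is attached. This is a reparameterized symplectization. So $J_0$ is regular, and its potential vector $e$ is the sum of the strips.

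The map $\Theta_e$ is an isomorphism of untruncated complexes. It merely divides $\mathcal A^-$ by $\kappa$, or multiplies $\mathcal A^+$ by $\kappa$. Its inverse therefore induces a map $\mathbf V_{\kappa\alpha,N}\to\mathbf V_{\alpha,N'}$, whose composition with $\Theta_e$ in either order is the natural map. So $(*)$ holds for $\Theta_e$.

Now fix $\alpha$ and $N$. By Lemma A.3, there is a regular structure $J_1$ on $X_{i,i+2}$ whose potential vector $p'$ agrees with $p$ up to as large a $(+)$-action as we wish. It is thus enough to prove $(*)$ for $\Theta_{p'}$.

By Lemma A.2 there is a regular family from $J_0$ to $J_1$ which is constant at the end where $v$ is attached. Let $\tilde p$ be its labeled potential vector. Let $\tilde v$ be the labeled potential vector of the constant family on the cobordism of $v$. For $\Theta=\Phi$ we obtain the commutative diagram
$$\begin{array}{ccccc}
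\mathbf V(v)&\xleftarrow{\ \pi_0\ }&\widetilde{\mathbf V}(\tilde v)&\xrightarrow{\ \pi_1\ }&\mathbf V(v)\\
\downarrow{\scriptstyle\Phi_e}&&\downarrow{\scriptstyle\Phi_{\tilde p}}&&\downarrow{\scriptstyle\Phi_{p'}}\\
\mathbf V(ev)&\xleftarrow{\ \pi_0\ }&\widetilde{\mathbf V}(\tilde p\tilde v)&\xrightarrow{\ \pi_1\ }&\mathbf V(p'v).
\end{array}$$
For $\Theta=\Psi$ the products are reversed. By Lemma 4.1, the horizontal maps induce isomorphisms for every pair $(\alpha,N)$, and they commute with the natural maps. This transfers $(*)$ from $\Theta_e$ to $\Theta_{p'}$.

Finally let $N\to\infty$. The pages $E_r$ commute with direct limits, so the truncation $E_{r;[\kappa\alpha]}\to E_{r;[\alpha]}$ is zero on the kernel and cokernel of $\Theta_p$, for every $\alpha$. A morphism of inverse systems with this property induces an isomorphism of limits. ∎

## Appendix A. Holomorphic labeled disks

In this appendix we prove Proposition 3.1. Subsection A.1 concerns harmonic measure, and Subsection A.2 states the standard analysis. Subsection A.3 establishes transversality, Subsection A.4 identifies the boundary strata, and Subsection A.5 treats neck stretching. Punctures and jump points are called *special points*.

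### A.1. Harmonic measure

**Lemma A.1.** *The maps $\mu$ have the following properties.*

*(a) In a conformal disk or half-disk chart without special points, all derivatives of $\mu$ satisfy universal bounds on compact subsets.*

*(b) On a neck or end without special points, with strip coordinates $(\tau,s)\in\mathbb R\times[0,1]$, the map $\mu$ differs from the affine function of $s$ with the same boundary values by an error which, with its derivatives, is exponentially small in the distance to the extremities. On an interior cylinder it is close to a constant in the same sense.*

*(c) When domains degenerate, $\mu$ converges on each disk component to the harmonic measure of that component, and on each sphere component to a constant. When disks are glued along long necks, the change in $\mu$ on each disk, up to the middle of the necks, is exponentially small in the neck lengths.*

*Proof.* The map $\mu$ is bounded and harmonic, with locally constant boundary values. Reflection and interior estimates give (a), and Fourier expansion gives (b).

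By (a), limits of $\mu$ are bounded and harmonic, with the expected boundary values away from finitely many points. Such a function is unique on a disk and constant on a punctured sphere. After gluing, the change in $\mu$ on one disk together with its necks is harmonic, vanishes on the boundary, and is bounded at the far extremities of the necks. The maximum principle and the estimate in (b) finish the proof. ∎

### A.2. Fredholm theory, compactness, and gluing

We use the following standard results.

**(S1)** Finite energy solutions converge exponentially to Reeb chord strips or orbit cylinders at punctures, and to points of $L$ at jump points. The linearized operator is Fredholm on Sobolev spaces with small exponential weights, augmented by shifts of the limits and variations of the domain. Where it is onto, the moduli space is a manifold whose dimension is the index.

**(S2)** A sequence of disks of bounded $(+)$-action has a subsequence converging to a stable genus zero building. Its components lie in $X$ and in symplectizations, and are joined at chords, orbits, or nodes. Jump points count as marked points. The homotopy class is preserved, and if there are no nodes the index is the sum of the indices of the components. The same holds under neck stretching.

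**(S3)** A tree of transversely cut out disks as in Proposition 3.1(b) or (c) is the limit of exactly one end of the corresponding $1$-dimensional moduli space. Under neck stretching, a two-level tree of transversely cut out rigid disks glues to exactly one disk for each long neck, and that disk is transversely cut out.

For fixed $J$, these results are already needed to define $d^f$; see [BEHWZ, Sections 10 and 11.3], [Ab], and [EES]. For domain-dependent structures in Floer theory see [Se, Sections 8–9], and for ends on a clean intersection see [Sch]. The proofs use the almost complex structure in four ways, each of which is available for (3.1).

1. Energy bounds and monotonicity require that the energy densities be non-negative and that $\omega$ tame $J$ uniformly. These are pointwise conditions, uniform in $\mu\in\Delta$.
2. Elliptic estimates and bubbling require uniform bounds on the coefficients in conformal charts. These are given by Lemma A.1(a), and Lemma A.1(c) identifies the limiting equations.
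3. Decay on ends and necks, and the Fredholm property, require the equation to be exponentially close to a $\tau$-independent one. This is Lemma A.1(b). They also use the kernel of the asymptotic operator $J(s)\nabla_s$, which does not depend on $J(s)$. At a chord it vanishes in the contact directions. At a jump point with image $x$ it is $T_xL$, so this end is that of a strip on the clean intersection $L\cap L$.
4. Gluing requires the equation on the glued domain to be exponentially close to the equations on the factors. This is Lemma A.1(c). We never glue at a jump point.

The kernels in item 3 stay fixed when the family is deformed to a constant one, so the index does too. For a constant family, a jump point is an ordinary boundary marked point. Hence the index is $|g|$.

### A.3. Transversality

**Lemma A.2.** *If $J_0$ and $J_1$ are regular, there is a regular family from $J_0$ to $J_1$. It can be chosen to extend any given regular families on the ends. The constant family of a regular structure is regular.*

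*Proof.* The last statement holds because jump points are then free marked points. Disks with constant label are transversely cut out by hypothesis.

A labeled Reeb chord strip solves (3.1) for every family. Its linearized operator splits in two. On the span of $\partial_t$ and $R$ it is the standard, surjective, $\bar\partial$-operator. On $\xi$, trivialized by the Reeb flow, it is $\partial_\tau+J(z)\partial_s$ with constant transverse Lagrangian boundary conditions. This operator has index $0$, and it is injective because Stokes' theorem shows that an element of its kernel has zero energy. So these strips are always transversely cut out.

It remains to treat the other disks $u$ which carry both labels. We first perturb the families on the symplectizations. Then we perturb in $X^\circ=\{|t|<T\}$, where the compact part is included. A disk in $X$ which misses $X^\circ$ is a disk in a symplectization, and is covered by the first step. All perturbations vanish over $\Delta_0\cup\Delta_1$, a set which $\mu$ avoids in the interior of our disks.

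In $X$, put $\bar u=u$, and call an interior point $z$ *active* if $u(z)\in X^\circ$ and $du(z)\ne0$. In a symplectization, let $\bar u$ be the projection of $u$ to $Y$, and call $z$ active if the $\xi$-component of $du(z)$ is non-zero. Active points form a non-empty open set.

We claim that there is an active point $z_0$ near which $w=(\mu,\bar u)$ is an embedding, and such that no other part of the domain comes close to $w(z_0)$.

Suppose that at least three coordinates of $\mu$ are non-zero. Group the corresponding arcs into three consecutive arcs, and map $D$ to the upper half-plane so that their endpoints are $0,1,\infty$. The three harmonic measures at $z$ are the angles of the triangle $0,1,z$, divided by $\pi$. They determine $z$ smoothly, so any active point will do.

Otherwise exactly two coordinates are non-zero. Then $D$ is a strip with coordinates $(\tau,s)$, and $\mu$ is an injective affine function of $s$. We argue as in [FHS]. Choose a small open set $U$ of active points which is embedded by $w$. We may assume that $U$ stays away from the $s$-coordinates of the interior punctures, and that the surface $w(U)$ stays away from the limit curves of $w$ at $\tau=\pm\infty$. Then $w$ is proper over a neighborhood of $w(U)$. So it suffices to find a point of $w(U)$ with only one preimage.

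Assume that there is none. The complement of $U$ is covered by the set where $w$ is not an immersion and by countably many compact sets, disjoint from $U$, near which $w$ is an embedding. The image of the first set is meager in $w(U)$ by Sard's theorem. By Baire's theorem, the image of one of the compact sets contains an open subset of $w(U)$. On an open subset of $U$ we thus get a smooth function $\phi(\tau,s)\ne\tau$ with
$$\bar u(\phi(\tau,s),s)=\bar u(\tau,s).$$

Let $\zeta\neq0$ be $\partial_\tau\bar u$ at $(\phi,s)$, projected to $\xi$ in the case of a symplectization. Differentiating and using (3.1) at both points gives
$$(\partial_\tau\phi)\,J\zeta=(\partial_s\phi)\,\zeta+J\zeta .$$
So locally $\phi=\tau+\tau_0$ with $\tau_0\ne0$. In a symplectization, (3.1) determines the $t$-coordinate of $u$ from $\bar u$ up to a constant. In both cases, unique continuation now shows that $\bar u$ is $\tau_0$-periodic on the whole strip. This is impossible, since the energy is finite and $U$ carries positive energy. The claim follows.

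The rest is the usual Sard–Smale argument [MS, Section 3.2]. Variations of the family supported near $w(z_0)$ produce all $(0,1)$-forms supported near $z_0$, with values in $TX$, or in $\xi$ for a symplectization. So an element $\eta$ of the cokernel of the universal linearized operator vanishes near $z_0$, or its $\xi$-component does.

In the latter case, test $\eta$ against sections $\zeta$ of $\xi$ supported near $z_0$. The remaining component of the linearized operator sends $\zeta$ to the $1$-form $d\lambda(\zeta,d\bar u)\circ i$, up to sign. This map is pointwise onto at active points, so the remaining component of $\eta$ vanishes near $z_0$ too. By unique continuation, $\eta=0$. There are countably many topological types of disks, so a generic family is regular. ∎

### A.4. Proof of Proposition 3.1

Existence and the dimension statement follow from Lemma A.2 and (S1). A disk of zero action in a symplectization is a Reeb chord strip. It has degree $1$ exactly when it has one jump point, and it is then unique up to translation.

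Consider a limit building as in (S2). Cut it at a node or puncture, and take one of the two parts. If this part has no unmatched positive puncture, its highest components have no positive punctures. By Stokes' theorem they are constant and have no punctures at all. So the whole part is constant and has no punctures.

This excludes nodes. A boundary node is the limit of an arc with both ends on one piece. By admissibility, one of the two parts has no corner. That part is constant and carries at most one jump point, which contradicts stability. The part cut off by an interior node is likewise constant and unstable.

The same observation shows that each tree of spheres is attached at a negative interior puncture of a disk, and that each sphere in it has exactly one positive puncture. Such a tree is homotopic to a plane in $X$, or in $Y^-\times\mathbb R$ if its orbit lies in $Y^-$. Since the ends are good, it contributes at least $2$ to the index.

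Every disk component therefore has a positive boundary puncture. By Lemmas 2.2 and A.1(c), it is a labeled solution of (3.1), possibly with negative interior punctures, and so it is transversely cut out. Its index is at least $0$ in $X$. In a symplectization its index is at least $1$, because of translations, unless it is a Reeb chord strip without jump points. We disregard such strips.

If $|g|\le1$ in $X$, there are thus no spheres, and at most $|g|$ components lie in symplectizations. Components in $X$ can only be joined through these. So the building is unbroken if $|g|=0$, and is unbroken or a star as in (c) if $|g|=1$.

In a symplectization, a tree of spheres together with the disk carrying it has index at least $3$. So the building is unbroken if $|g|=1$, and is unbroken or a tree as in (b) if $|g|=2$. This gives the finiteness in (a), and (S3) completes (b) and (c). ∎

### A.5. Neck stretching

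**Lemma A.3.** *In the proof of Theorem 1.2, for every $M$ there is a regular structure on $X_{i,i+2}$ whose potential vector agrees, up to $(+)$-action $M$, with the product of the potential vectors of $X_{i,i+1}$ and $X_{i+1,i+2}$.*

*Proof.* Join the two given structures. In a thin collar of the middle graph, replace $J\partial_t=R$ by $J\partial_t=\chi(t)R$ with $\int\chi\,dt$ large. This stretches the neck while preserving compatibility with $\omega$ and the ends.

The index count of Subsection A.4 shows that limits of rigid disks with $\mathcal A^+\le M$ are two-level trees of rigid disks, and that disks of negative index do not occur. By (S2) and (S3), for a long neck the rigid disks correspond bijectively to these trees and are transversely cut out. A small perturbation with fixed ends makes the structure regular without changing this finite count. ∎

**Remark A.4.** As in [E1, Remark B.5], an end may be a $1$-jet space with a contact form that is standard outside a compact set. There, monotonicity is what confines disks of bounded energy to a compact subset of $Y$. We take all structures uniformly tame for one metric of bounded geometry. Monotonicity uses only the taming constants and the isoperimetric inequality, so it applies equally to (3.1). With the compact part read as the region where $|t|$ is bounded, the arguments above are unchanged.
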